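\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\V{\mathcal V}
\def\Rem{\mathcal R}
\def\eps{\varepsilon}
\def\d{\,\mathrm d}
\def\p{\mathrm p}
\def\div{\operatorname{div}}
\def\Rey{\mathrm{Re}}
\def\la{\langle}
\def\ra{\rangle}

\title[The flow around a moving obstacle in the plane]{The linearized flow in the exterior of a moving obstacle in the plane: Decay for large times and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the linearized viscous flow around a rigid obstacle with time-dependent velocities. The $L^p$-$L^q$ and gradient estimates for its evolution system are known on bounded time intervals, and for all times in dimension three. We prove them for all times in the plane for a rotating obstacle of arbitrary shape with bounded measurable angular velocity, and more generally whenever the obstacle stays in a bounded region. This is new even for a constant rotation. For an arbitrary rigid motion with bounded velocities we obtain the $L^p$-$L^q$ estimates in a range of exponents around $2$, which exhausts $(1,\infty)$ as the translational velocity tends to zero. Some restriction is necessary: for every obstacle there is an arbitrarily slow smooth translation for which a solution grows polynomially in $L^p$ for all $p$ close to $1$.
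\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the large time behaviour of a viscous incompressible fluid around an obstacle which performs a prescribed rigid motion. Let $\O\subset\R^d$ be the compact obstacle and $\Omega=\R^d\setminus\O$. In a frame attached to the obstacle the linearized equations read
\begin{equation}\label{body}
\left\{\begin{array}{rcll}
u_t-\Delta u-(M(t)x+c(t))\cdot\nabla u+M(t)u+\nabla\p&=&0&\text{in }(s,\infty)\times\Omega,\\
\div u&=&0&\text{in }(s,\infty)\times\Omega,\\
u&=&0&\text{on }(s,\infty)\times\partial\Omega,\\
u(s)&=&f&\text{in }\Omega,
\end{array}\right.
\end{equation}
where $M(t)$ is skew-symmetric and $c(t)\in\R^d$. For $C^1$ coefficients and $d\ge2$, Hansel and Rhandi \cite[Theorem 2.2, Remark 2.3]{HR} showed that \eqref{body} is governed by an evolution system $T_\Omega(t,s)$ on $L^p_\sigma(\Omega)$. They proved $L^p$-$L^q$ and gradient estimates for $0\le s<t\le T$, with constants depending on $T$. Our aim is to remove this dependence for $d=2$, and to show that it cannot always be removed.

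The geometry of the problem is best seen in the inertial frame. Let $Q'=QM$, $a'=Qc$, $Q(0)=\mathrm{Id}$ and $a(0)=0$. At time $t$ the obstacle occupies $\O(t)=a(t)+Q(t)\O$ and the fluid occupies $\Omega(t)=\R^d\setminus\O(t)$. The substitution
\begin{equation}\label{subst}
v(t,a(t)+Q(t)x)=Q(t)u(t,x)
\end{equation}
turns \eqref{body} into
\begin{equation}\label{lab}
v_t-\Delta v+\nabla\mathrm q=0,\quad\div v=0\quad\text{in }\Omega(t),\qquad v=0\quad\text{on }\partial\Omega(t).
\end{equation}
The obstacle thus acts on the heat flow in the whole space through a localized force. In the plane such a force is a critical perturbation with respect to parabolic scaling, and this is the main difficulty.

For $d=3$ the large time behaviour is well understood. Hishida and Shibata \cite{HS} treated constant rotations. Hishida \cite{H18,H20} then proved the $L^p$-$L^q$ and gradient estimates for all $t>s\ge0$, assuming only that the velocities are bounded and uniformly H\"older continuous. For Lipschitz boundaries see \cite{TW}, and for regularity and weighted estimates see \cite{AH,A}.

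For $d=2$, decay estimates are known for the Stokes semigroup, by Dan and Shibata \cite{DS1,DS2} and by Maremonti and Solonnikov \cite{MS}. They are also known for the Oseen semigroup ($M=0$, $c$ constant), by Hishida \cite{H16} and Maekawa \cite{M}. Hishida points out in \cite[Section 1]{H20} that his method does not work in the plane, and that the decay is open there even for a constant nonzero angular velocity. We are not aware of a later result on this question.

We solve the problem for rotating obstacles, and we do so without any regularity of the velocities in time. We also show that the planar analogue of Hishida's theorem for general rigid motions is false, and we prove a substitute.

\subsection*{Notations}
From now on $d=2$. We write $B(y,R)$ for an open disc, $B(R)=B(0,R)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $p'=p/(p-1)$. The space $L^p_\sigma(D)$ is the $L^p$-closure of the space $C^\infty_{c,\sigma}(D)$ of solenoidal test functions, and $\P_D$ is the Helmholtz projection. Vector fields on $\Omega$ or $\Omega(t)$ are extended by zero. The norms of $L^p(D)$ and $W^{1,p}(D)$ are $\|\cdot\|_{p,D}$ and $\|\cdot\|_{1,p,D}$, and we drop $D$ if $D=\R^2$. The $L^2$ pairing is $\la\cdot,\cdot\ra$. A stream function of a solenoidal field $\phi$ is a function $\psi$ with $\nabla^\perp\psi=\phi$. When convenient we identify $\R^2$ with $\mathbb C$.

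\section{Main results and strategy of proofs}

Throughout, $\O\subset\R^2$ is compact with nonempty interior and $C^{1,1}$-boundary, and $\Omega$ is connected. We assume that
\begin{equation}\label{H}
M(t)x=\omega(t)(-x_2,x_1),\qquad \omega,\ c\text{ are measurable},\qquad \|\omega\|_\infty+\|c\|_\infty\le m.
\end{equation}
Let $\V(t)$ be the space of solenoidal fields in $W^{1,2}(\R^2)^2$ which vanish on $\O(t)$. A \emph{test field} on $[s,t]$ is a function $\phi\in L^2(s,t;W^{1,2})\cap W^{1,2}(s,t;L^2)$ with $\phi(\tau)\in\V(\tau)$ for a.e.\ $\tau$. A \emph{solution} of \eqref{lab} is a function $v\in C([s,\infty);L^2)\cap L^2_{loc}([s,\infty);W^{1,2})$ with $v(\tau)\in\V(\tau)$ for a.e.\ $\tau$ and
\begin{equation}\label{weak}
\la v(t),\phi(t)\ra-\la v(s),\phi(s)\ra=\int_s^t\big(\la v,\phi_\tau\ra-\la\nabla v,\nabla\phi\ra\big)\d\tau
\end{equation}
for all $t>s$ and all test fields.

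In Section \ref{short} we show that this defines a strongly continuous evolution system $T_\Omega(t,s)$ for \eqref{body} on every $L^p_\sigma(\Omega)$, $1<p<\infty$. For $C^1$ coefficients it agrees with that of \cite{HR}, by uniqueness. The estimates in question are
\begin{align}
\|T_\Omega(t,s)f\|_{q,\Omega}&\le C(t-s)^{-\left(\frac1p-\frac1q\right)}\|f\|_{p,\Omega},\label{pq}\\
\|\nabla T_\Omega(t,s)f\|_{q,\Omega}&\le C(t-s)^{-\left(\frac1p-\frac1q\right)-\frac12}\|f\|_{p,\Omega}.\label{grad}
\end{align}
Our first result covers, in particular, all rotations about a fixed point.

\begin{theorem}\label{thm1}
Assume \eqref{H} and let $\O(t)\subset B(L)$ for all $t\ge0$. Let $1<p<\infty$. Then the following holds for all $t>s\ge0$ and $f\in L^p_\sigma(\Omega)$, with $C=C(\Omega,m,L,p,q)$.
\begin{itemize}
\item[(a)] Estimate \eqref{pq} holds for $p\le q\le\infty$.
\item[(b)] Estimate \eqref{grad} holds for $p\le q\le2$.
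\item[(c)] If $p\le q$, $2<q<\infty$ and $t-s\ge1$, then $\|\nabla T_\Omega(t,s)f\|_{q,\Omega}\le C(t-s)^{-1/p}\|f\|_{p,\Omega}$.
\end{itemize}
\end{theorem}

For a general motion we introduce the Reynolds number
\[
\Rey:=\inf\big\{L\|b'\|_\infty:\ L>0,\ b\text{ Lipschitz},\ \O(t)\subset B(b(t),L)\text{ for all }t\ge0\big\}.
\]
If $\O\subset B(L)$, then $\Rey\le L\|c\|_\infty$, whatever the angular velocity.

\begin{theorem}\label{thm2}
Assume \eqref{H}. In each of the following cases \eqref{pq} holds for all $t>s\ge0$ and $f\in L^p_\sigma(\Omega)$, with $C$ independent of $t$, $s$ and $f$.
\begin{itemize}
\item[(a)] We have $p_*'<p\le q<p_*$, where, with an absolute constant $\kappa_0>0$,
\[
p_*:=2+\sup_{\rho\ge2}\frac{\kappa_0}{(\log\rho)^{-1/2}+\rho\,\Rey}\in(2,\infty].
\]
\item[(b)] We have $1<p\le q<\infty$, and there are $\lambda,L>0$ with $|a(t)-a(s)|\ge\lambda|t-s|-L$ for all $t,s\ge0$.
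\end{itemize}
\end{theorem}

Note that $p_*\to\infty$ as $\Rey\to0$, and that $p_*=\infty$ if $\Rey=0$. Our last result shows that no positive bound on $\Rey$ yields the full range of exponents.

\begin{theorem}\label{thm3}
Let $\omega=0$ and $\sigma>0$. There are $c\in C^\infty([0,\infty);\R^2)$ with $|c|+|c'|\le\sigma$, a field $f\in\bigcap_{1<p<\infty}L^p_\sigma(\Omega)$ and constants $\beta\in(0,1)$, $C>0$ such that
\[
\|T_\Omega(t,0)f\|_{q,\Omega}\ge C^{-1}t^{\beta-1+\frac1q},\qquad t\ge1,\quad1<q\le2.
\]
Hence, if $1<p<(1-\beta)^{-1}$, then $T_\Omega(t,0)$ is not uniformly bounded on $L^p_\sigma(\Omega)$, and \eqref{pq} fails for every $q\in[p,2]$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] Theorems \ref{thm1} and \ref{thm2} also hold for the adjoints $T_\Omega(t,s)^*$, see Lemma \ref{L2}.
\item[(b)] Every time-periodic pair $(\omega,c)$ satisfies \eqref{pq} for $1<p\le q<\infty$. Indeed, the rigid displacement over one period either has a fixed point or is a nonzero translation. Theorem \ref{thm1} applies in the first case and Theorem \ref{thm2}(b) in the second.
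\item[(c)] If $\sup_{|t-s|\le\tau}|a(t)-a(s)|=o(\sqrt\tau)$ as $\tau\to\infty$, then $\Rey=0$. To see this, take $b(t)=\tau^{-1}\int_t^{t+\tau}a$. In Theorem \ref{thm3} the displacement is of the borderline order $\sqrt t$.
\item[(d)] We do not claim that $p_*$ is optimal. We do not treat the nonlinear problem, nor the lower order terms which are added to \eqref{body} for that purpose in \cite{HR}.
\end{itemize}
\end{remark}

The proofs are organized as follows. In Section \ref{short} we obtain short time estimates, uniformly in $s$, from the parametrix of \cite{HR}. In Section \ref{force} we isolate the force $N(t)$ which the obstacle exerts on the fluid. A logarithmic cut-off, the classical device behind the Stokes paradox, shows that $N$ is small compared with $\nabla v$ if $\Rey$ is small. In Section \ref{general} we combine this with Schonbek's Fourier splitting \cite{S} and Hardy's inequality to prove Theorem \ref{thm2}. As in \cite{MS,H18}, we rely on the energy equality and on duality.

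The endpoint cases of Theorem \ref{thm1} need the direction of $N$ as well as its size. In Section \ref{rotating} we subtract from $v$ a vortex dipole whose impulse $I$ solves $I'=N$, and we derive an energy inequality for the remainder. For a related subtraction of a self-similar vortex see \cite{GM}. If the obstacle lies at the centre of the dipole, this inequality bounds $I$. If it moves about in the return flow of the dipole, the same inequality provides an indefinite Lyapunov function in the sense of Chetaev, and $I$ grows. This proves Theorem \ref{thm3} in Section \ref{counter}.

\section{The linearized problem for short times}\label{short}

In the inertial frame we allow an arbitrary initial position of the obstacle. The class of motions is then invariant under time shifts and, on finite intervals, under time reversal.

\begin{lemma}\label{L2}
For every $f\in L^2_\sigma(\Omega(s))$ there is a unique solution $v(t)=S(t,s)f$ of \eqref{lab} with $v(s)=f$. It satisfies
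\begin{equation}\label{energy}
\|v(t)\|_2^2+2\int_s^t\|\nabla v\|_2^2\d\tau=\|f\|_2^2.
\end{equation}
Moreover, $\tau\mapsto S(t,t-\tau)^*g$ is the solution with initial value $g$ for the reversed motion $\tau\mapsto\O(t-\tau)$.
\end{lemma}

\begin{proof}
We use a change of variables of the type introduced in \cite{IW}. Write $Q(t)=e^{i\theta(t)}$, and let $\zeta\in C_c^\infty(\R^2)$ be radial and equal to $1$ on a disc containing $\O$. The map $\Phi_t(x)=a(t)+e^{i\theta(t)\zeta(x)}x$ is an area preserving diffeomorphism with $\Phi_t(\O)=\O(t)$. Hence $\Pi_tu=(D\Phi_t\,u)\circ\Phi_t^{-1}$ maps $H=L^2_\sigma(\Omega)$ onto $L^2_\sigma(\Omega(t))$ and $\V=H\cap W_0^{1,2}(\Omega)^2$ onto $\V(t)$. Its time derivative $\Pi_t'$ is bounded from $\V$ to $L^2$. For $v=\Pi u$, equation \eqref{weak} becomes
\[
(Gu)'+\mathcal Au=0\ \text{ in }\V',\qquad G=\Pi^*\Pi,\qquad\la\mathcal Au,\varphi\ra=\la\nabla\Pi u,\nabla\Pi\varphi\ra-\la\Pi u,\Pi'\varphi\ra.
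\]
On bounded time intervals $G$ is symmetric, uniformly positive and Lipschitz continuous in $\mathcal L(H)$, while $\mathcal A$ is bounded and satisfies G\aa rding's inequality. So Galerkin's method gives a solution $u\in L^\infty(H)\cap L^2(\V)$, cf.\ \cite{L}.

If $u,\tilde u\in L^2(\V)$ and $(Gu)',(G\tilde u)'\in L^2(\V')$, then $u,\tilde u\in C(H)$ and
\[
\la Gu,\tilde u\ra'=\la(Gu)',\tilde u\ra+\la(G\tilde u)',u\ra-\la G'u,\tilde u\ra.
\]
This follows by mollification in time, since the commutator with $G$ tends to zero in $W^{1,2}(H)$ by Friedrichs' lemma. We have $\la G'u,\tilde u\ra=\la\Pi'u,\Pi\tilde u\ra+\la\Pi u,\Pi'\tilde u\ra$. Thus $\tilde u=u$ gives \eqref{energy} and uniqueness. If $\Pi\tilde u$ is a solution for the reversed motion, read backwards in time, we get $\la Gu,\tilde u\ra'=0$. This is the last assertion.
\end{proof}

We define $T_\Omega(t,s)$ from $S(t,s)$ by \eqref{subst}. This substitution preserves the $L^p$-norms of a field and of its gradient, so we may use either frame.

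\begin{prop}\label{local}
The family $T_\Omega(t,s)$ extends to a strongly continuous evolution system on $L^p_\sigma(\Omega)$, $1<p<\infty$. For $0<t-s\le T$, estimate \eqref{pq} holds for $p\le q\le\infty$ and \eqref{grad} holds for $p\le q<\infty$, with $C=C(\Omega,m,T,p,q)$. Moreover, for $R_1>0$ and $f\in L^p_\sigma(\Omega)\cap L^\infty$,
\begin{equation}\label{locinf}
\|\nabla T_\Omega(s+1,s)f\|_{p,B(R_1)}\le C(\Omega,m,p,R_1)\|f\|_\infty.
\end{equation}
\end{prop}

\begin{proof}
We follow \cite[Section 5]{HR}, but use the Stokes semigroup near the obstacle, so that no regularity in time is needed. Let $\O\subset B(R)$, $D=\Omega\cap B(R+5)$ and $D_0=\{R+1<|x|<R+2\}$. Choose $\zeta_1\in C_c^\infty(B(R+2))$ equal to $1$ on $B(R+1)$, and $\zeta_2\in C_c^\infty(B(R+4))$ equal to $1$ on $B(R+3)$. For a solenoidal field $y$ on $B(R+5)$ let $\psi[y]$ be its stream function with mean zero on $D_0$.

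Let $f\in C^\infty_{c,\sigma}(\Omega)$. Let $u_R$ be the solution of \eqref{body} in the whole plane, that is, the heat flow transformed by \eqref{subst}. Let $(u_D,\p_D)$ solve the Stokes equations in $D$ with no-slip condition, $u_D(s)=\nabla^\perp(\zeta_2\psi[f])$ and $\int_D\p_D=0$. By \cite[Proposition 4.1, Corollary 4.2, Lemma 4.3]{HR}, applied with $M=0$ and $c=0$, there is $\gamma=\gamma(p)\in(\frac12,1)$ such that
\[
\|u_D\|_{p,D}+(t-s)^{\frac12}\|\nabla u_D\|_{p,D}+(t-s)^\gamma\|\p_D\|_{p,D}\le C\|f\|_{p,D},\qquad0<t-s\le T.
\]
Put $y=u_D-u_R$ and $W(t,s)f=u_R+\nabla^\perp(\zeta_1\psi[y])$. Then $W(s,s)f=f$, $W(t,s)f=u_D$ on $B(R+1)$, and
\[
\|W(t,s)f\|_p+(t-s)^{1/2}\|\nabla W(t,s)f\|_p\le C\|f\|_p.
\]
With $\mathcal D=(Mx+c)\cdot\nabla-M$ and $\mathcal L=\partial_t-\Delta-\mathcal D$ we compute
\[
\mathcal LWf+\nabla(\zeta_1\p_D)=F(t,s)f:=\p_D\nabla\zeta_1-\zeta_1\mathcal Du_D+[\mathcal L,\zeta_1]y+\mathcal L\big(\psi[y]\nabla^\perp\zeta_1\big).
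\]
On $D_0$ we have $\nabla^\perp\partial_t\psi[y]=\Delta y-\nabla\p_D-\mathcal Du_R$. Ne\v cas' inequality bounds $\|\partial_t\psi[y]\|_{p,D_0}$ by the $W^{-1,p}(D_0)$-norm of this expression. Therefore
\begin{equation}\label{F}
\|F(t,s)f\|_p\le C\big(\|\p_D\|_{p,D}+\|u_D\|_{1,p,D}+\|u_R\|_{1,p,B(R+5)}\big)\le C(t-s)^{-\gamma}\|f\|_p.
\end{equation}
In the inertial frame $Wf$ is a test field. Inserting it into \eqref{weak} for the reversed motion, we get
\begin{equation}\label{duhamel}
T_\Omega(t,s)f=W(t,s)f-\int_s^tT_\Omega(t,r)\P_\Omega F(r,s)f\d r.
\end{equation}
By density this holds on $L^2_\sigma(\Omega)$. We iterate \eqref{duhamel}. By \eqref{F} and the usual beta integrals, the remainder tends to zero in $\mathcal L(L^2_\sigma)$. For the same reason the resulting series converges in $\mathcal L(L^p_\sigma)$ and, after multiplication by $(t-s)^{1/2}$, in $\mathcal L(L^p_\sigma,W^{1,p})$. This proves \eqref{pq} and \eqref{grad} for $q=p$. The Gagliardo--Nirenberg inequality and the evolution law give the other exponents.

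By \eqref{duhamel}, $T_\Omega(t,s)f\to f$ as $t-s\to0$, locally uniformly in $s$. With the evolution law this gives strong continuity. Finally, \eqref{F} also holds with $\|f\|_\infty$ on the right, and $\|\nabla W(s+1,s)f\|_{p,B(R_1)}\le C\|f\|_\infty$. So \eqref{locinf} follows from \eqref{duhamel} and \eqref{grad}.
\end{proof}

\section{The force exerted by the obstacle}\label{force}

From now on we work in the inertial frame. After a parabolic rescaling we may assume that
\[
\O(t)\subset B(b(t),1),\qquad|b'|\le\mu.
\]
For $\rho\ge2$ and a solution $v$ we set
\[
\delta=(\log\rho)^{-1/2}+\rho\mu,\qquad B_t=B(b(t),\rho),\qquad n(t)=\|\nabla v(t)\|_{2,B_t}.
\]
Below, $C$ denotes absolute constants, and $C_\rho$ may depend on $\rho$ and on an upper bound for $\mu$. The constants hidden in $\lesssim$ may depend on all fixed parameters, but not on the times or the initial values.

The kernel $\Gamma(t,y)$ of $e^{t\Delta}\P_{\R^2}$ is the Oseen tensor. It is symmetric and even in $y$, and
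\begin{equation}\label{oseen}
\Gamma(t,y)=t^{-1}\Gamma(1,y/\sqrt t),\qquad|\nabla^j\Gamma(t,y)|\le C_j(t+|y|^2)^{-1-j/2}.
\end{equation}
Its trace is the heat kernel, and $y$ is an eigenvector with eigenvalue $(1-e^{-|y|^2/4t})/(2\pi|y|^2)$. In particular
\begin{equation}\label{values}
\Gamma(t,0)=\frac{\mathrm{Id}}{8\pi t},\qquad\Gamma(1,4e_1)=\begin{pmatrix}\gamma_1&0\\0&-\gamma_2\end{pmatrix},\qquad\gamma_1=\frac{1-e^{-4}}{32\pi},\quad\gamma_2=\frac{1-9e^{-4}}{32\pi}>0.
\end{equation}

Fix a smooth function $\zeta$ on $\R$ with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$, and let $\chi(y)=\zeta(\log|y|/\log\rho)$. For a smooth solenoidal field $\phi$ we define, at time $t$,
\[
K\phi=\nabla^\perp\big(\chi(\cdot-b(t))\psi\big),\qquad\text{where }\nabla^\perp\psi=\phi,\quad\psi(b(t))=0.
\]
Then $K\phi$ is solenoidal, vanishes outside $B_t$, and equals $\phi$ on $\O(t)$. We call a time-dependent solenoidal field \emph{regular} if it belongs to $W^{1,2}(s,t;W^{k,2})$ for every $k$.

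\begin{lemma}\label{cut}
For every solution $v$ there is a function $N(t)\in\R^2$ such that every regular field $\phi$ satisfies
\begin{equation}\label{id}
\frac{\mathrm d}{\mathrm dt}\la v,\phi-K\phi\ra=\la v,\phi_t+\Delta\phi\ra+N\cdot\phi(t,b(t))+\Rem[\phi],
\end{equation}
where
\begin{gather}
|N|\le C\delta n,\qquad|\Rem[\phi]|\le C_\rho\,n\big(\|\nabla\phi\|_{\infty,B_t}+\|\phi_t\|_{\infty,B_t}\big),\label{NR}\\
|\la v,K\phi\ra|\le C_\rho\min\{n,\|v\|_2\}\|\phi\|_{\infty,B_t}.\label{vK}
\end{gather}
If $b$ is constant, then also
\begin{equation}\label{NR2}
|N|\le C_\rho\|v\|_2,\qquad|\Rem[\phi]|\le C_\rho\|v\|_2\big(\|\nabla\phi\|_{1,\infty,B_t}+\|\phi_t\|_{\infty,B_t}\big).
\end{equation}
\end{lemma}

\begin{proof}
The field $\phi-K\phi$ is a test field, and $\partial_t(K\phi)=K(\phi_t+b'\cdot\nabla\phi)-b'\cdot\nabla K\phi$. Put $\ell(\phi)=\la\nabla v,\nabla K\phi\ra-\la b'\cdot\nabla v,K\phi\ra$. Then \eqref{weak} gives \eqref{id} with
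\[
N\cdot e=\ell(e)\quad(e\in\R^2),\qquad\Rem[\phi]=\ell\big(\phi-\phi(t,b(t))\big)-\la v,K(\phi_t+b'\cdot\nabla\phi)\ra.
\]
For $j=1,2$ we have $|\nabla^j\chi|\le C|y|^{-j}/\log\rho$, with support in $1\le|y|\le\rho$. Hence $\|\nabla Ke\|_2\le C(\log\rho)^{-1/2}|e|$ and $\|Ke\|_2\le C\rho|e|$, which bounds $N$.

Since $|\psi|\le\rho\|\phi\|_{\infty,B_t}$ on $B_t$, estimate \eqref{vK} follows from the definition of $K$ and from $\la v,K\phi\ra=-\la\operatorname{curl}v,\chi(\cdot-b)\psi\ra$. Moreover,
\begin{equation}\label{Kosc}
\|K(\phi-\phi(t,b(t)))\|_{1,\infty}\le C_\rho\|\nabla\phi\|_{\infty,B_t}.
\end{equation}
This bounds $\Rem[\phi]$. For constant $b$ we have $\ell(\phi)=-\la v,\Delta K\phi\ra$, which gives \eqref{NR2}.
\end{proof}

\begin{lemma}\label{far}
Let $1<r<\infty$, $k\in\{0,1\}$, $R=\rho+\mu+1$, and let $v(s)=f\in L^2\cap L^r$. Then for $t>s$
\begin{align*}
\|\nabla^kv(t)\|_{r,\R^2\setminus B(b(t),R)}\lesssim{}&(t-s)^{-\frac k2}\|f\|_r+\min\{n(t),\|v(t)\|_2\}\\
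&+\int_s^t(1+t-\tau)^{-\frac k2-\frac1{r'}}n(\tau)\d\tau.
\end{align*}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\R^2)^2$ vanish on $B(b(t),R)$, with $\|\varphi\|_{r'}\le1$. Put $\phi(\tau)=e^{(t-\tau)\Delta}\P_{\R^2}\partial^k\varphi$, where $\partial^k$ is a derivative of order $k$. If $t-\tau\le1$, then $B_\tau$ has distance at least $1$ from the support of $\varphi$. So \eqref{oseen} and H\"older's inequality give
\begin{equation}\label{farphi}
\|\nabla^j\phi(\tau)\|_{\infty,B_\tau}\lesssim(1+t-\tau)^{-\frac{j+k}2-\frac1{r'}},\qquad j\ge0.
\end{equation}
We have $\phi_\tau+\Delta\phi=0$ and $|\la f,\phi(s)-K\phi(s)\ra|\lesssim(t-s)^{-k/2}\|f\|_r$. Now integrate \eqref{id} over $[s,t]$, use \eqref{NR} and \eqref{vK}, and take the supremum over $\varphi$.
\end{proof}

\section{The linearized problem for general rigid motions}\label{general}

\begin{proof}[Proof of Theorem \ref{thm2}]
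Let $1<p<2$ and $\alpha=\frac1p-\frac12$. We shift time so that the solution starts at a time $t_0\ge1$, to be chosen below, and assume that $f=v(t_0)$ satisfies $\|f\|_p+\|f\|_2\le1$. Put $Y(T)=\int_{t_0}^Tt^{2\alpha}\|\nabla v\|_2^2\d t$. We first show that
\begin{equation}\label{goal}
T^{2\alpha}\|v(T)\|_2^2+Y(T)\lesssim1,\qquad T\ge t_0.
\end{equation}
Let $E_t$ be the Fourier projection onto $|\xi|^2\le2\alpha/t$. Then $2\alpha\|v\|_2^2\le t\|\nabla v\|_2^2+2\alpha\|E_tv\|_2^2$, and \eqref{energy} yields
\begin{equation}\label{split}
T^{2\alpha}\|v(T)\|_2^2+Y(T)\le t_0^{2\alpha}+2\alpha\int_{t_0}^Tt^{2\alpha-1}\|E_tv(t)\|_2^2\d t.
\end{equation}
Let $\varphi=E_t\varphi$ be solenoidal with $\|\varphi\|_2=1$, and let $\phi(\tau)=e^{(t-\tau)\Delta}\varphi$. Bernstein's inequality gives $\|\nabla^j\phi\|_\infty\le C(\alpha/t)^{(1+j)/2}$ for $j\le2$. By Lemma \ref{cut},
\begin{equation}\label{low}
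|\la v(t),\varphi\ra|\le\|E_tf\|_2+C_\rho t^{-\frac12}+\frac{C_\rho}t\int_{t_0}^tn\d\tau+\Big|\int_{t_0}^tN\cdot\phi(\tau,b(\tau))\d\tau\Big|.
\end{equation}
The first two terms on the right make a bounded contribution to \eqref{split}. Indeed, $2\alpha<1$, and by Sobolev's embedding
\[
\int_0^\infty t^{2\alpha-1}\|E_tf\|_2^2\d t\lesssim\int_{\R^2}|\xi|^{-4\alpha}|\hat f|^2\d\xi\lesssim\|f\|_p^2.
\]
For the other terms we extend $n$ by zero to $(0,t_0)$ and use Hardy's inequality
\begin{equation}\label{hardy}
\int_0^Tt^{2\alpha-2}\Big(\int_0^tn\d\tau\Big)^2\d t\le\frac4{(1-2\alpha)^2}Y(T).
\end{equation}
It shows that the third term contributes $\lesssim t_0^{-1}Y(T)$.

In case (a) we bound the last term of \eqref{low} by $C\delta(\alpha/t)^{1/2}\int_0^tn$. As $\alpha/(1-2\alpha)=(p'-2)/4$, it contributes at most $C(p'-2)^2\delta^2Y(T)$. We fix $\kappa_0$ so that $C\kappa_0^2\le\frac14$. If $p'<p_*$, we can choose $L$, $b$ and $\rho$ such that $(p'-2)\delta\le\kappa_0$ after rescaling to $L=1$. For large $t_0$ the multiples of $Y(T)$ are then absorbed, and \eqref{goal} follows.

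In case (b) we rescale so that $\O\subset B(1)$, and take $b=a$ and $\rho=2$. For $0\le\tau\le t$ the field $\phi(\tau)$ is the convolution of $\varphi$ with a kernel bounded by $k_t(y)=Ct^{-1}(1+|y|/\sqrt t)^{-3}$. Hence $|\phi(\tau)|^2\le Ck_t*|\varphi|^2$. The curve $a$ spends a time $\lesssim r$ in any disc of radius $r\ge1$. So $\int k_t(a(\tau)-y)\d\tau\lesssim t^{-1/2}$ uniformly in $y$, and thus $\int_{t_0}^t|\phi(\tau,a(\tau))|^2\d\tau\lesssim t^{-1/2}$. For $0<\eps<1$ the last term of \eqref{low} is therefore
\[
\lesssim t^{-\frac12}\int_0^{\eps t}n\d\tau+t^{-\frac14}\Big(\int_{\eps t}^tn^2\d\tau\Big)^{\frac12}.
\]
By \eqref{hardy} and Fubini's theorem it contributes $\lesssim(\eps^{1-2\alpha}+C(\eps)t_0^{-1/2})Y(T)$ to \eqref{split}. Choosing first $\eps$ and then $t_0$, we obtain \eqref{goal} for every $p\in(1,2)$.

Next we apply Lemma \ref{far} with $k=0$ and $r=p$. Since $\frac2{p'}+2\alpha=1$,
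\[
\int_{t_0}^t(t-\tau)^{-\frac1{p'}}n\d\tau\le Y(t)^{\frac12}\Big(\int_0^t(t-\tau)^{-\frac2{p'}}\tau^{-2\alpha}\d\tau\Big)^{\frac12}\lesssim1.
\]
Also $\|v(t)\|_{p,B(b(t),R)}\lesssim\|v(t)\|_2\le1$. Hence $\|v(t)\|_p\lesssim1$. Using Proposition \ref{local} for the first unit of time, we conclude that \eqref{pq} holds for the pairs of exponents $(p,p)$ and $(p,2)$.

The argument uses the motion only on the time interval considered, so it also applies to the reversed motions. Duality gives the pairs $(p',p')$ and $(2,p')$, and the evolution law gives $(p,p')$. The Riesz--Thorin theorem, applied to $T_\Omega(t,s)\P_\Omega$, now yields all pairs $(p_1,q_1)$ with $p\le p_1\le q_1\le p'$.
\end{proof}

With $b=0$ and $\mu=0$ this also proves Theorem \ref{thm1}(a) for $q<\infty$, with the stated dependence of the constant.

\section{The linearized problem for a rotating obstacle}\label{rotating}

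We start with an energy inequality which will be used again in Section \ref{counter}. Let $v$ be a solution on $[t_0,\infty)$, $t_0\ge1$, and suppose that $|b(t)|\le5\sqrt t$. Let $h$ be a solenoidal solution of the heat equation on $(0,\infty)\times\R^2$ with $\|h(t)\|_2\le t^{-1/2}$, and let $I$ be a primitive of $N$. We define
\begin{gather*}
z(t)=h(t)+\Gamma(t)I(t),\qquad w=v-z,\qquad J(T)=1+\max_{[t_0,T]}|I|,\\
\bar n(t)=\|\nabla w(t)\|_2+2\rho\|\nabla z(t)\|_\infty,\qquad X(T)=\int_{t_0}^Tt\,\bar n(t)^2\d t.
\end{gather*}
Then $n\le\bar n$, $z_t-\Delta z=\Gamma N$, and
\begin{equation}\label{z}
\|z\|_2\le Ct^{-\frac12}J,\qquad\|\nabla^jz\|_\infty\le Ct^{-1-\frac j2}J\quad(j\le2),\qquad\|z_t\|_\infty\le Ct^{-2}J+Ct^{-1}|N|.
\end{equation}
From now on $E_t$ is the Fourier projection onto $|\xi|\le4/\sqrt t$. For $t\ge t_0$ and a solenoidal field $\varphi=E_t\varphi$ with $\|\varphi\|_2=1$, put $\phi(\tau)=e^{(t-\tau)\Delta}\varphi$, $0\le\tau\le t$. We assume that there is a constant $A$ such that, for all such $t$ and $\varphi$,
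\begin{equation}\label{A}
\big|\la v(t_0),\phi(t_0)-K\phi(t_0)\ra-\la h(t),\varphi\ra-I(t_0)\cdot\phi(0,0)\big|\le\frac At.
\end{equation}
This condition says that $w(t_0)$ carries no impulse.

\begin{lemma}\label{key}
There is an absolute constant $\delta_0\in(0,1)$ with the following property. If $\delta\le\delta_0$ and $t_0$ exceeds a constant depending only on $\rho$, then for $t,T\ge t_0$
\begin{equation}\label{Ew}
\|E_tw(t)\|_2\le\frac At+C_\rho t^{-\frac12}\min\{\bar n(t),\|v(t)\|_2\}+\frac{C\delta}t\int_{t_0}^t\sqrt\tau\,\bar n\d\tau
\end{equation}
and
\begin{equation}\label{main}
\frac T4\|w(T)\|_2^2+\frac14X(T)+\int_{t_0}^Tt\,N\cdot z(t,b(t))\d t\le t_0\|w(t_0)\|_2^2+\frac{3A^2}{t_0}+\frac{C_\rho}{\sqrt{t_0}}J(T)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ and $\phi$ be as above. Then $\la\Gamma(t)I(t),\varphi\ra=I(t)\cdot\phi(0,0)$. By \eqref{id} and \eqref{A},
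\[
|\la w(t),\varphi\ra|\le\frac At+|\la v(t),K\varphi\ra|+\int_{t_0}^t\big(|N|\,|\phi(\tau,b(\tau))-\phi(0,0)|+|\Rem[\phi]|\big)\d\tau.
\]
We have $\|\nabla^j\phi\|_\infty\le Ct^{-(1+j)/2}$ for $j\le2$. Hence $|\phi(\tau,b(\tau))-\phi(0,0)|\le C\sqrt\tau/t$. Also $|\Rem[\phi]|\le C_\rho\bar n/t\le\delta\sqrt\tau\,\bar n/t$ if $t_0$ is large in terms of $\rho$. This proves \eqref{Ew}.

Put $Y=\int_{t_0}^Tt\|\nabla w\|_2^2\d t$. From $\|w\|_2^2\le\frac t{16}\|\nabla w\|_2^2+\|E_tw\|_2^2$, \eqref{Ew} and Hardy's inequality we get
\begin{equation}\label{intw}
\int_{t_0}^T\|w\|_2^2\d t\le\frac Y{16}+\frac{3A^2}{t_0}+(C\delta^2+C_\rho t_0^{-2})X(T).
\end{equation}
Now consider the absolutely continuous function
\[
\mathcal E=\|v\|_2^2-2\la v,z-Kz\ra+\|z\|_2^2=\|w\|_2^2+2\la v,Kz\ra.
\]
By \eqref{energy}, by \eqref{id} with $\phi=z$, and by the equation for $z$,
\[
\tfrac12\mathcal E'=-\|\nabla w\|_2^2-\la w,\Gamma N\ra-N\cdot z(t,b(t))-\Rem[z].
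\]
We multiply by $t$ and use \eqref{NR}, \eqref{vK}, \eqref{z} and $\|\Gamma N\|_2\le Ct^{-1/2}|N|$. This gives
\begin{align*}
\big(\tfrac t2\mathcal E\big)'+t\|\nabla w\|_2^2+tN\cdot z(t,b(t))&=\tfrac12\|w\|_2^2+\la v,Kz\ra-t\la w,\Gamma N\ra-t\Rem[z]\\
&\le\|w\|_2^2+C\delta^2t\bar n^2+C_\rho\big(\bar n^2+t^{-\frac12}J\bar n\big).
\end{align*}
The integral of the last term over $[t_0,T]$ is at most $C_\rho t_0^{-1/2}(X(T)+J(T)^2)$. At the endpoints we use
\[
t|\la v,Kz\ra|\le C_\rho J\|v\|_2\le\tfrac t4\|w\|_2^2+C_\rho t^{-\frac12}J^2.
\]
Together with \eqref{intw} we obtain
\begin{align*}
\frac T4\|w(T)\|_2^2+\frac{15}{16}Y+\int_{t_0}^TtN\cdot z(t,b(t))\d t\le{}&t_0\|w(t_0)\|_2^2+\frac{3A^2}{t_0}+C_\rho t_0^{-\frac12}J(T)^2\\
&+(C\delta^2+C_\rho t_0^{-\frac12})X(T).
\end{align*}
Finally, \eqref{z} gives $X(T)\le2Y+C_\rho t_0^{-1}J(T)^2$. So \eqref{main} follows if $\delta_0$ is small and $t_0$ is large.
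\end{proof}

For the rest of this section let $\O(t)\subset B(1)$, $b=0$ and $\mu=0$. We fix an absolute $\rho$ with $\delta\le\delta_0$.

\begin{prop}\label{end}
Let $f_0\in C_c^\infty(\Omega(0))^2$ satisfy one of the following conditions:
\begin{itemize}
\item[(i)] $\|f_0\|_1\le1$;
\item[(ii)] $f_0=\div G$ with $G\in C_c^\infty(\Omega(0))^{2\times2}$ and $\|G\|_2\le1$.
\end{itemize}
Then $v(t)=S(t,0)\P_{\Omega(0)}f_0$ satisfies $\|v(t)\|_2\lesssim t^{-1/2}$ and $|\int_0^tN\d\tau|\lesssim1$ for all $t>0$.
\end{prop}

\begin{proof}
Let $t_0$ be a large absolute constant. By Proposition \ref{local} for the reversed motion and duality, $\|v(t)\|_2\lesssim t^{-1/2}$ for $t\le t_0$. Put $h(t)=e^{t\Delta}\P_{\R^2}f_0$, so that $\|h(t)\|_2\le t^{-1/2}$ in both cases. Define $I$ by
\[
I(t)\cdot e=-\la f_0,Ke\ra+\int_0^tN\cdot e\d\tau,\qquad e\in\R^2.
\]
In both cases $|\la f_0,K\phi\ra|\lesssim\|K\phi\|_{1,\infty}$. With \eqref{NR2} we see that $I$ is bounded on $[0,t_0]$, and so $\|w(t_0)\|_2\lesssim1$. By \eqref{id} on $[0,t_0]$, the expression inside the absolute value in \eqref{A} equals
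\[
-\big\la f_0,K(\phi(0)-\phi(0,0))\big\ra+\int_0^{t_0}\big(N\cdot(\phi(\tau,0)-\phi(0,0))+\Rem[\phi]\big)\d\tau.
\]
By \eqref{Kosc} and \eqref{NR2} it is $\lesssim1/t$. So Lemma \ref{key} applies with $A\lesssim1$.

By \eqref{values} we have $tN\cdot z(t,0)=tN\cdot h(t,0)+\frac1{16\pi}(|I|^2)'$. We take $t_0$ so large that the coefficient of $J(T)^2$ in \eqref{main} is at most $\frac1{64\pi}$. Then
\begin{equation}\label{close}
\frac T4\|w(T)\|_2^2+\frac14X(T)+\frac{|I(T)|^2}{16\pi}\le C_1+\Big|\int_{t_0}^TtN\cdot h(t,0)\d t\Big|+\frac1{32\pi}\max_{[t_0,T]}|I|^2,
\end{equation}
where $C_1\lesssim1$.

In case (i), the function $t\,h(t,0)=\int\Gamma(1,y/\sqrt t)f_0(y)\d y$ is bounded. Its total variation on $(0,\infty)$ is at most $\sup_{|e|=1}\int_0^\infty|\nabla\Gamma(1,re)|\d r<\infty$. Since $N=I'$, an integration by parts bounds the integral in \eqref{close} by $CJ(T)$.

In case (ii), Plancherel's theorem gives
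\[
\int_0^\infty t|h(t,0)|^2\d t\le C\int_0^\infty\|h(t/2)\|_2^2\d t\le C\|G\|_2^2.
\]
So the integral in \eqref{close} is at most $CX(T)^{1/2}\le\frac14X(T)+C$.

In both cases, taking the maximum over $T$ in a compact interval shows that $I$ is bounded. Then \eqref{close} gives $\|w(T)\|_2\lesssim T^{-1/2}$, and \eqref{z} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assertion (a) for $q<\infty$ was proved in Section \ref{general}. Proposition \ref{end} for the reversed motions gives, by duality,
\begin{equation}\label{two}
\|S(t,s)f\|_\infty+\|\nabla S(t,s)f\|_2\lesssim(t-s)^{-\frac12}\|f\|_2,\qquad t>s\ge0.
\end{equation}
By the evolution law, this proves (a) for $p\le2$, $q=\infty$, and (b) for $q=2$. In the remaining cases we may assume that $s=0$ and, by Proposition \ref{local}, that $t\ge2$. Let $R=\rho+1$.

We prove (a) for $p>2$ and $q=\infty$. By duality it suffices to show that $\|v(t)\|_{p'}\lesssim t^{-1/p}$ in case (i) of Proposition \ref{end}. On $B(R)$ this follows from $\|v(t)\|_2\lesssim t^{-1/2}$. Outside $B(R)$ we take $\varphi$ and $\phi$ as in the proof of Lemma \ref{far}, with $k=0$ and $r=p'$. Then
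\[
\la v(t),\varphi\ra=\la v(t),K\phi(t)\ra+\la f_0,\phi(0)-K\phi(0)\ra+\int_0^t\big(N\cdot\phi(\tau,0)+\Rem[\phi]\big)\d\tau.
\]
The first two terms are $\lesssim t^{-1/p}$. On $[0,t/2]$ we integrate $N\cdot\phi$ by parts, using \eqref{farphi} and the boundedness of $\int_0^\tau N$. We bound $\Rem[\phi]$ there by $t^{-1/2-1/p}\tau^{-1/2}$, using \eqref{NR2}. On $[t/2,t]$ we have $n(\tau)\lesssim1/t$ by \eqref{two} and Proposition \ref{end}, and we use \eqref{NR} and \eqref{farphi}. Each of these three integrals is $\lesssim t^{-1/p}$. This proves (a).

By (a) and the evolution law, it remains to prove (b) and (c) for $q=p\ne2$. Let $v(t)=S(t,0)f$ with $f\in C^\infty_{c,\sigma}(\Omega(0))$ and $\|f\|_p=1$. If $p<2$, then $\|\nabla v(\tau)\|_2\lesssim\tau^{-1/p}$ for all $\tau>0$. If $p>2$, then \eqref{locinf} and (a) give $\|\nabla v(\tau)\|_{p,B(R)}\lesssim\tau^{-1/p}$ for $\tau\ge2$, while $n(\tau)\lesssim\tau^{-1/2}$ for $\tau\le2$. In both cases Lemma \ref{far} with $k=1$ and $r=p$ yields
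\[
\|\nabla v(t)\|_p\lesssim t^{-\frac12}+t^{-\frac1p}+\int_0^t(1+t-\tau)^{-\frac12-\frac1{p'}}\tau^{-\frac1p}\d\tau.
\]
The right-hand side is $\lesssim t^{-1/2}$ for $p<2$ and $\lesssim t^{-1/p}$ for $p>2$.
\end{proof}

\section{Growing solutions for a translating obstacle}\label{counter}

In this section we prove Theorem \ref{thm3}. By scaling we may assume that $\O\subset B(1)$, and we are free to decrease $\sigma$. Let $Q=\mathrm{Id}$ and, in complex notation,
\begin{equation}\label{path}
b(t)=a(t)=\sqrt t\,\big(4+\eps e^{i\nu\sqrt t}\big),\qquad\nu=\sigma/\eps,\qquad t\ge t_0.
\end{equation}
The parameters are chosen in the following order. First we fix $\rho$ and $\mu=\sigma$ so that $\delta$ lies below a small absolute constant. Next we choose $\eps\in(0,1)$ small, and finally $t_0$ large. We have $|a(t)|\le5\sqrt t$. Moreover $|a'|\to\sigma/2$ and $a''\to0$, so $|a'|+|a''|\le\sigma$ if $t_0$ is large.

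Let $\psi_0$ be the stream function of $\Gamma(t_0)e_2$ which vanishes at $a(t_0)$. Let $\chi_0\in C_c^\infty(B(a(t_0),2\rho))$ be equal to $1$ on $B_{t_0}$, with $|\nabla\chi_0|\le C/\rho$. We put $k_0=\nabla^\perp(\chi_0\psi_0)$ and take the initial value
\[
v(t_0)=f:=\Gamma(t_0)e_2-k_0.
\]
It vanishes on $B_{t_0}$ and lies in $L^p_\sigma(\Omega(t_0))$ for all $1<p<\infty$. Since $|k_0|\le C/t_0$ and $\int k_0=0$, we have
\begin{equation}\label{init}
\big|\la f,\phi-K\phi\ra-\la\Gamma(t_0)e_2,\phi\ra\big|=|\la k_0,\phi\ra|\le C_\rho t_0^{-1}\|\nabla\phi\|_\infty.
\end{equation}
So we are in the setting of Lemma \ref{key}, with
\[
h=0,\qquad I(t_0)=e_2,\qquad A+\|w(t_0)\|_2\le C_\rho/t_0.
\]
The next lemma is a lower bound for the dissipation caused by the obstacle. It is here that the oscillation in \eqref{path} is used.

\begin{lemma}\label{lower}
Let $P(T)=\int_{t_0}^T|I(t)|^2t^{-1}\d t$. There is $C_*=C_*(\rho,\O)$ such that, for small $\eps$ and large $t_0$,
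\[
P(T)\le\kappa^2(1+X(T)),\qquad\text{where }\kappa=C_*\big(\sigma^{-1}+\log(2/\eps)\big)\ge1.
\]
\end{lemma}

\begin{proof}
Fix $t\ge t_0$ and a unit vector $e$, and apply \eqref{id} to $\phi(\tau,y)=\Gamma(t+1-\tau,y-a(t))e$. We have $\la\Gamma(t_0)e_2,\phi(t_0)\ra=e\cdot\Gamma(t+1,a(t))e_2$ and $e_2=I(t)-\int_{t_0}^tN$. Therefore
\begin{equation}\label{rep}
\begin{split}
e\cdot\Gamma(t+1,a(t))I(t)={}&\la v(t),\phi(t)-K\phi(t)\ra+\la k_0,\phi(t_0)\ra-\int_{t_0}^t\Rem[\phi]\d\tau\\
&+\int_{t_0}^te\cdot\big[\Gamma(t+1,a(t))-\Gamma(t+1-\tau,a(t)-a(\tau))\big]N\d\tau.
\end{split}
\end{equation}
By \eqref{oseen} and \eqref{values}, the matrix on the left has an inverse of norm at most $Ct$, if $\eps$ and $1/t_0$ are small.

Since $v(t)$ vanishes on $\O(t)$, Poincar\'e's inequality gives, for $r\ge1$,
\[
\|v(t)\|_{2,B(a(t),r)}\le C_*r^2\|\nabla v(t)\|_{2,B(a(t),r)}\le C_*r^3\bar n(t).
\]
As $v(t)$ is solenoidal, $\la v(t),\phi(t)\ra=e\cdot(e^\Delta v(t))(a(t))$. Summing against the Gaussian and using \eqref{vK}, we see that the first term on the right of \eqref{rep} is at most $C_*\bar n(t)$.

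Next, $|\Rem[\phi]|\le C_\rho(1+t-\tau)^{-3/2}\bar n(\tau)$. The bracket in \eqref{rep} is bounded by $Ct^{-3/2}\sqrt\tau$ for $\tau\le t/2$, because $|a(\tau)|\le5\sqrt\tau$. For $\tau\ge t/2$ it is bounded by $Ct^{-3/2}\sqrt\tau+Ck(t,\tau)$, where
\[
k(t,\tau)=\big(1+|t-\tau|+|a(t)-a(\tau)|^2\big)^{-1}.
\]
With \eqref{init}, and with $\bar n=0$ on $(0,t_0)$, we arrive at
\begin{equation}\label{pointwise}
\begin{split}
\frac{|I(t)|}{\sqrt t}\le C_*\Big(&\sqrt t\,\bar n(t)+\frac{\sqrt t}{t_0(1+t-t_0)^{3/2}}+\frac1t\int_0^t\sqrt\tau\,\bar n\d\tau\\
&+\int_{t/2}^t\big[k(t,\tau)+(1+t-\tau)^{-\frac32}\big]\sqrt\tau\,\bar n\d\tau\Big).
\end{split}
\end{equation}
We claim that
\begin{equation}\label{schur}
\int_{\max\{t_0,t/2\}}^{2t}k(t,\tau)\d\tau\le C\big(\sigma^{-1}+\log(2/\eps)\big).
\end{equation}
Put $r=|\sqrt t-\sqrt\tau|$. Then $r\le\sqrt t$, $r^2\le r\sqrt t\le|t-\tau|$ and $|\mathrm d\tau|\le3\sqrt t\,|\mathrm dr|$. Also $|a(t)-a(\tau)|\ge2\eps\sqrt t\,|\sin(\nu r/2)|-5r$. So the integral in \eqref{schur} is at most
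\[
C\int_0^{\sqrt t}\frac{\sqrt t\d r}{1+r\sqrt t+\eps^2t\sin^2(\nu r/2)}.
\]
For $r\le\pi/\nu$ the denominator is at least $1+\sigma^2tr^2/\pi^2$, so this part contributes at most $C/\sigma$. On each interval $[j\pi/\nu,(j+1)\pi/\nu]$, $j\ge1$, we replace $r\sqrt t$ by its value at the left endpoint. The mean of $(\alpha_1+\alpha_2\sin^2)^{-1}$ over a quarter period is $(\alpha_1(\alpha_1+\alpha_2))^{-1/2}$. By monotonicity, these intervals therefore contribute at most
\[
C\int_0^{\sqrt t}\frac{\sqrt t\d r}{\big(r\sqrt t\,(r\sqrt t+\eps^2t)\big)^{1/2}}=C\int_0^1\frac{\d x}{\sqrt{x(x+\eps^2)}}\le C\log(2/\eps).
\]
This proves \eqref{schur}.

Now take the $L^2(t_0,T)$-norm of \eqref{pointwise}. The second term in the parentheses has norm at most $C$. For the third we use Hardy's inequality. For the fourth we use Schur's test, \eqref{schur} and the symmetry of $k$. The assertion follows.
\end{proof}

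\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{oseen}, \eqref{values} and \eqref{path},
\[
tN\cdot z(t,a(t))=N\cdot\Gamma\big(1,4+\eps e^{i\nu\sqrt t}\big)I=\tfrac12\big(\gamma_1I_1^2-\gamma_2I_2^2\big)'+O(\eps|N||I|).
\]
Since $I(t_0)=e_2$, inequality \eqref{main} gives
\begin{equation}\label{chetaev}
\frac14X(T)+\frac{\gamma_2}2-\frac{\gamma_2}2I_2(T)^2\le C\eps\int_{t_0}^T|N||I|\d t+C_\rho t_0^{-\frac12}J(T)^2.
\end{equation}
By Lemma \ref{lower},
\[
\int_{t_0}^T|N||I|\d t\le CX(T)^{\frac12}P(T)^{\frac12}\le C\kappa(1+X(T)).
\]
As $(|I|^2)'=2N\cdot I$, this also yields $J(T)^2\le C\kappa(1+X(T))$. So the right-hand side of \eqref{chetaev} is at most $(C\eps+C_\rho t_0^{-1/2})\kappa(1+X(T))$.

Now $\eps\kappa\to0$ as $\eps\to0$, and $\kappa$ does not depend on $t_0$. We can therefore choose $\eps$ and then $t_0$ so that this bound is at most $\frac{\gamma_2}4(1+X(T))$. Since $\gamma_2<\frac12$, it follows that
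\begin{equation}\label{IX}
|I(T)|^2\ge\tfrac12(1+X(T)),\qquad T\ge t_0.
\end{equation}
Using Lemma \ref{lower} once more, we get $TP'(T)=|I(T)|^2\ge2\beta(1+P(T))$ with $\beta=(8\kappa^2)^{-1}$. Hence $1+P(T)\ge(T/t_0)^{2\beta}$ and
\[
|I(T)|^2\ge2\beta\,(T/t_0)^{2\beta}.
\]

It remains to pass from $I$ to $v$. By scaling and rotation invariance, $\|E_t\Gamma(t)I\|_2=\kappa_1t^{-1/2}|I|$ with an absolute constant $\kappa_1>0$. We have $\|v(t)\|_2\le\|f\|_2\le C_\rho t_0^{-1/2}$. So \eqref{Ew}, the Cauchy--Schwarz inequality and \eqref{IX} give
\[
\sqrt t\,\|E_tw(t)\|_2\le C_\rho t_0^{-\frac12}+C\delta X(t)^{\frac12}\le\big(C_\rho t_0^{-\frac12}+C\delta\big)|I(t)|\le\frac{\kappa_1}2|I(t)|,
\]
provided that $\delta$ was chosen below a suitable absolute constant and $t_0$ is large. By Bernstein's inequality we obtain, for $1<q\le2$,
\[
\frac{\kappa_1}2\,t^{-\frac12}|I(t)|\le\|E_tv(t)\|_2\le Ct^{-\left(\frac1q-\frac12\right)}\|v(t)\|_q.
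\]
Thus $\|v(t)\|_q\gtrsim t^{\beta-1+1/q}$ for $t\ge t_0$. The theorem follows with $c(t)=a'(t+t_0)$, after translating $f$ by $-a(t_0)$.
\end{proof}

\begin{thebibliography}{DS99b}

\bibitem[A26]{A} Y. Asami, \emph{Weighted $L^q$-$L^r$ estimates of a generalized Oseen evolution operator in exterior domains, with applications to the Navier-Stokes flow past a rigid body}, arXiv:2611.00649.

\bibitem[AH24]{AH} Y. Asami and T. Hishida, \emph{Regularity properties of a generalized Oseen evolution operator in exterior domains, with applications to the Navier-Stokes initial value problem}, arXiv:2411.19711.

\bibitem[DS99a]{DS1} W. Dan and Y. Shibata, \emph{On the $L_q$-$L_r$ estimates of the Stokes semigroup in a two dimensional exterior domain}, J. Math. Soc. Japan 51 (1999), 181--207.

\bibitem[DS99b]{DS2} W. Dan and Y. Shibata, \emph{Remark on the $L_q$-$L_\infty$ estimate of the Stokes semigroup in a 2-dimensional exterior domain}, Pacific J. Math. 189 (1999), 223--239.

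\bibitem[GM13]{GM} T. Gallay and Y. Maekawa, \emph{Long-time asymptotics for two-dimensional exterior flows with small circulation at infinity}, Anal. PDE 6 (2013), 973--991.

\bibitem[HR14]{HR} T. Hansel and A. Rhandi, \emph{The Oseen-Navier-Stokes flow in the exterior of a rotating obstacle: the non-autonomous case}, J. Reine Angew. Math. 694 (2014), 1--26. Statement numbers refer to arXiv:1006.3643.

\bibitem[H16]{H16} T. Hishida, \emph{$L^q$-$L^r$ estimate of the Oseen flow in plane exterior domains}, J. Math. Soc. Japan 68 (2016), 295--346.

\bibitem[H18]{H18} T. Hishida, \emph{Large time behavior of a generalized Oseen evolution operator, with applications to the Navier-Stokes flow past a rotating obstacle}, Math. Ann. 372 (2018), 915--949.

\bibitem[H20]{H20} T. Hishida, \emph{Decay estimates of gradient of a generalized Oseen evolution operator arising from time-dependent rigid motions in exterior domains}, Arch. Ration. Mech. Anal. 238 (2020), 215--254.

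\bibitem[HS09]{HS} T. Hishida and Y. Shibata, \emph{$L_p$-$L_q$ estimate of the Stokes operator and Navier-Stokes flows in the exterior of a rotating obstacle}, Arch. Ration. Mech. Anal. 193 (2009), 339--421.

\bibitem[IW77]{IW} A. Inoue and M. Wakimoto, \emph{On existence of solutions of the Navier-Stokes equation in a time dependent domain}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977), 303--319.

\bibitem[L61]{L} J.-L. Lions, \emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.

\bibitem[M21]{M} Y. Maekawa, \emph{On local energy decay estimate of the Oseen semigroup in two dimensions and its application}, J. Inst. Math. Jussieu 20 (2021), 859--891.

\bibitem[MS97]{MS} P. Maremonti and V. A. Solonnikov, \emph{On nonstationary Stokes problem in exterior domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 24 (1997), 395--449.

\bibitem[S85]{S} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier-Stokes equations}, Arch. Rational Mech. Anal. 88 (1985), 209--222.

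\bibitem[TW24]{TW} T. Takahashi and K. Watanabe, \emph{Navier--Stokes flow in the exterior of a moving obstacle with a Lipschitz boundary}, arXiv:2402.05618.

\end{thebibliography}
\end{document}
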